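# Binomial and normal upper bounds with the best constant factor on tail probabilities of (super)martingales with differences bounded from above

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $(S_0,\dots,S_n)$ be a supermartingale with $S_0\le0$, whose differences are at most $d$ and have conditional variances summing to at most $v$. The binomial bounds of Bentkus and Pinelis on $\mathsf P(S_n\ge y)$ carry the factor $e^2/2=3.694\ldots$. We show that this factor can be replaced by a smaller absolute constant. We also find the asymptotically exact factor in the whole zone of normal and moderate deviations. For $y\ge\sqrt v$ it is a constant $c_*\in(2.54,2.62)$, determined by a first-order differential equation. The main step is the inequality
$$\mathsf P\big(\max_{k\le n}S_k\ge y\big)\le c_*\,\mathsf P\Big(Z\ge \frac{y}{\sqrt{v+dy}}\Big)\quad\forall y>0,$$
where $Z\sim N(0,1)$ and $c_*$ is the best possible constant. When each conditional variance is at most $v/n$, an explicit binomial bound with the same optimal factor is obtained for all $y$.

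## 1. Introduction

The simplest martingale with bounded differences is the symmetric random walk $(S_k)$. By the reflection principle, $\mathsf P(\max_{k\le n}S_k\ge y)=\mathsf P(S_n\ge y)+\mathsf P(S_n>y)$ for natural $y$. So the walk stopped at level $y$ is a martingale whose tail is about twice the binomial one. How large can this factor be if the differences are bounded only from above?

Let $(S_0,\dots,S_n)$ be a supermartingale relative to $\sigma$-algebras $H_{\le0}\subseteq\dots\subseteq H_{\le n}$, with $S_0\le0$ almost surely (a.s.). Put $X_i:=S_i-S_{i-1}$, $M_n:=\max_{k\le n}S_k$, and $V_k:=\sum_{i\le k}\mathsf{Var}(X_i|H_{\le i-1})$. Our standing assumption is that
$$X_i\le d\quad\forall i\qquad\text{and}\qquad V_n\le v\quad\text{a.s.},\tag{1.1}$$
for some non-random $d,v>0$.

For $s\ge0$, let $\xi_s$ be the zero-mean random variable (r.v.) with values in $\{d,-s/d\}$; its variance is $s$. Let $T_{m,w}$ be the sum of $m$ independent copies of $\xi_{w/m}$, and write
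$$T_n:=T_{n,v},\qquad\sigma^2:=v/n,\qquad h:=d+\sigma^2/d .$$
Thus $T_n$ is a centered binomial r.v. on a lattice of span $h$.

Exponential bounds in this setting are due to Hoeffding [10], Freedman [9], and Fan, Grama and Liu [8]. Sharper bounds come from the class $\mathcal F_+^{(2)}$ of mixtures of the functions $x\mapsto(x-t)_+^2$. Equivalently [13, Proposition 1.1], $f\in\mathcal F_+^{(2)}$ iff $f'$ is convex and $f(-\infty)=f'(-\infty)=0$.

**Proposition 1.1** (Bentkus [2, Lemmas 4.4 and 4.5]). *Let $f\in\mathcal F_+^{(2)}$.*

**(i)** *If $X\le d$, $\mathsf EX=0$, and $\mathsf EX^2\le s$, then $\mathsf Ef(X)\le\mathsf Ef(\xi_s)$.*

**(ii)** *For independent summands, $\mathsf Ef(\xi_{s_1}+\dots+\xi_{s_m})\le\mathsf Ef(T_{m,s_1+\dots+s_m})$.*

Suppose that the conditional variances have non-random bounds with sum $v$. Using a method of Pinelis [12], Bentkus [2] deduced for martingales that
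$$\mathsf P(S_n\ge y)\le\inf_{t<y}\frac{\mathsf E(T_n-t)_+^2}{(y-t)^2}\le c_2\,\mathsf P^{\mathsf{LC}}(T_n\ge y),\qquad c_2:=\frac{e^2}2.\tag{1.2}$$
Here $\mathsf P^{\mathsf{LC}}$ denotes the least log-concave majorant of the tail function; it agrees with the tail on the lattice. Pinelis [13, Theorem 2.3] extended this to supermartingales and obtained
$$\mathsf P(S_n\ge y)\le c_2\,Q(y),\qquad Q(y):=\mathsf P^{\mathsf{Lin,LC}}(T_n\ge y+\tfrac h2).\tag{1.3}$$
The function $Q$ is the least log-concave majorant of $y\mapsto\mathsf P(T_n+hU\ge y)$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent of $T_n$.

The infimum in (1.2) was computed by Bentkus, Kalosha and van Zuijlen [4]. Kuchibhotla [11] showed that it remains a valid bound when only the sum of the conditional second moments is bounded. These appear to be the best known results.

Keeping the infimum does not remove the factor $c_2$. Indeed, let $\varphi$ and $\overline\Phi$ be the density and tail function of $Z\sim N(0,1)$. Then $\mathsf E(Z-z+u/z)_+^2\sim2e^uz^{-2}\overline\Phi(z)$ as $z\to\infty$, and $\min_{u>0}2e^u/u^2=c_2$. Bentkus [2, Section 1] expected that $c_2$ is nevertheless not optimal, and suggested that the best constant tends to $2$ as $n\to\infty$.

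We confirm the first expectation, even for (1.3), and refute the second. (Under the two-sided condition $|X_i|\le1$, the extremal problem was solved by Dzindzalieta [7].) All proofs are given in Section 3.

## 2. Upper bounds on tails of (super)martingales

In Subsection 2.1 we construct a constant $c_*\in(2.54,2.62)$ and a decreasing function $F$ on $[0,\infty)$ such that
$$F(0)=1,\qquad F\le c_*\overline\Phi,\qquad F=c_*\overline\Phi\ \text{ on }[1,\infty).$$

**Theorem 2.1.** *Under condition (1.1), for all $y>0$,*
$$\mathsf P(M_n\ge y)\le F\Big(\frac y{\sqrt{v+dy}}\Big)\le c_*\overline\Phi\Big(\frac y{\sqrt{v+dy}}\Big).\tag{2.1}$$
*The function $F$ cannot be decreased here at any point of $(0,\infty)$. In particular, $c_*$ is the best possible constant.*

For example, if $d=1$, $n=v=10^4$, and $y=300$, then (2.1) gives less than $0.0041$, whereas (1.3) gives about $0.0050$.

The idea is as follows. Every function in $\mathcal F_+^{(2)}$ continues to reward variance spent after the level $y$ has been reached. We avoid this loss by a special function argument in the manner of Burkholder [6]. The function $F$ describes the optimal play when $d$ is small. If the level is more than one remaining standard deviation away, the martingale diffuses. If it is closer, the martingale drifts upward and pays for the drift by the risk of a large downward jump. These jumps are the reason that $c_*>2$.

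Our main result improves (1.3). For $y\ge0$, put
$$z:=y/\sqrt v,\qquad\delta:=(1+z)\,h/\sqrt v .$$
For fixed $d$ and $\sigma$, the relation $\delta\to0$ means that $n\to\infty$ and $y=o(n)$. Let $\mathcal P(y)$ be the supremum of $\mathsf P(S_n\ge y)$ over all martingales with $S_0=0$ such that
$$X_i\le d\quad\text{and}\quad\mathsf{Var}(X_i|H_{\le i-1})\le\sigma^2\quad\text{a.s.}\quad\forall i.\tag{2.2}$$

**Theorem 2.2.** *There are absolute constants $c_0<e^2/2$ and $C$ such that the following statements hold under condition (1.1).*

**(i)** *For all $y\in\mathbb R$,*
$$\mathsf P(M_n\ge y)\le c_0\,\mathsf P^{\mathsf{Lin,LC}}(T_n\ge y+\tfrac h2).$$

**(ii)** *If $y\ge0$ and $\delta\le\frac12$, then*
$$\mathsf P(M_n\ge y)\le\Big(\frac{F(z)}{\overline\Phi(z)}+C\delta\ln\frac1\delta\Big)Q(y)\le\Big(c_*+C\delta\ln\frac1\delta\Big)Q(y).$$

**(iii)** *The leading factor is exact, even under (2.2): as $\delta\to0$, uniformly in $n,d,v$ and $y\ge0$,*
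$$\frac{\mathcal P(y)}{Q(y)}-\frac{F(z)}{\overline\Phi(z)}\to0 .$$

Under (2.2), the remainder term can be exchanged for a bounded shift.

**Theorem 2.3.** *If the supermartingale satisfies (2.2), then*
$$\mathsf P(M_n\ge y)\le c_*\,\mathsf P(T_n>y-7h)\quad\forall y\in\mathbb R.$$
*The factor $c_*$ cannot be decreased, even if $7$ is replaced by a larger constant.*

When $\delta$ is not small, Theorem 2.2(i) will follow from a refinement of the smoothing argument of [13].

**Proposition 2.4.** *Assume (1.1). Let $y\le nd$, and let $-\vartheta/h$ be the right derivative of $\ln Q$ at $y$. Then*
$$\mathsf P(M_n\ge y)\le c_2\,\big(1+\vartheta/\sqrt{12}\big)\,e^{-\vartheta/\sqrt{12}}\,Q(y).$$

**Remark 2.5.** We do not determine the best $c_0$, and our proof gives a value only slightly below $c_2$. The best $c_0$ exceeds $2.9$, so the remainder in Theorem 2.2(ii) cannot be dropped. To see this, take $d=v=y=1$, a Rademacher $X_1$, and $X_i=0$ for $i>1$. Then $\mathsf P(S_n\ge1)=\frac12$. By the formula in [13, Proposition 2.10], $Q(1)=\mathsf P(T_n+hU\ge1)$ for large $n$. This tends to $1-\frac9{4e}=0.1722\ldots$ by the Poisson limit theorem.

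As for (1.2), take $d=\sigma=1$ and $y=\sqrt n$ in Theorem 2.2(iii). It follows that the best constant there has lower limit at least $c_*>2$ as $n\to\infty$.

### 2.1. How to compute $F$ and $c_*$

**Proposition 2.6.** *There is a unique function $\omega$ on $(0,1)$ such that $1/z<\omega(z)<z+1/z$ and*
$$\omega'=-\frac{1-z^2}{(z\omega-1)(2+z^2-z\omega)},\qquad\omega(1-)=1.\tag{2.3}$$
*It decreases from $\infty$ to $1$, and its left derivative at $1$ is $-(1+\sqrt5)/2$.*

Put $\eta(z):=1+z^2-z\omega(z)\in(0,z^2)$. Let $\gamma(z):=\varphi(\omega(z))/\eta(z)$ for $0<z<1$, and $\gamma(z):=\varphi(z)$ for $z\ge1$. Define
$$c_*:=\Big(\int_0^\infty\gamma\Big)^{-1},\qquad g:=c_*\gamma,\qquad F(z):=\int_z^\infty g .$$
Numerical integration suggests $c_*\approx2.58$; only the proved bounds below are used. For $z>0$ and $u\ge0$, let
$$D_z(u):=\frac{2z}{g(z)}\big(F(u)-F(z)\big).$$

**Proposition 2.7.** *The function $F$ is well defined and twice continuously differentiable on $(0,\infty)$. Moreover:*

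**(i)** *$D_z(u)\le(1+z^2-zu)_+^2-1$ for $u\ge z$, with equality if $z<1$ and $u=\omega(z)$;*

**(ii)** *$D_z(u)\le(1+z^2)(z^2-u^2)/(1+u^2)$ for $z\le1$ and $0\le u\le1/z$;*

**(iii)** *$F\le c_*\overline\Phi$, and $F(z)e^{z^2}$ is nondecreasing;*

**(iv)** *$2.54<c_*<2.62$.*

## 3. Proofs

*Proof of Proposition 2.6.* Consider the system
$$\dot z=-(z\omega-1)(2+z^2-z\omega),\qquad\dot\omega=1-z^2 .$$
The point $(1,1)$ is a saddle with eigenvalues $-1\pm\sqrt5$. The unstable direction $(-1,\frac{1+\sqrt5}2)$ points into the region $\{0<z<1,\ 1/z<\omega<z+1/z\}$. In this region $z$ decreases and $\omega$ increases.

The corresponding branch of the unstable manifold never leaves the region. Indeed, $z\omega$ is strictly increasing at points of the lower boundary, and the upper boundary is itself an orbit. Along this branch $\dot\omega$ is increasing and lies in $(0,1)$. So $\omega\to\infty$, which forces $z\to0$. This proves existence. Any solution as in the statement is an orbit that tends to the saddle in backward time, which proves uniqueness. □

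*Proof of Proposition 2.7.* For $z<1$, write $a:=\omega-z=(1-\eta)/z$. By (2.3) and the identity $z-\omega\eta=a(z\omega-1)$,
$$\frac{\gamma'}\gamma=\frac{(z-\omega\eta)\omega'+a-z}{\eta}=\frac{a-2z}{1+\eta}.\tag{3.1}$$
Since $0<\eta<z^2$, it follows that
$$2z<-\Big(\ln\frac{\gamma(z)}z\Big)'=\frac{2(z^2+\eta)}{z(1+\eta)}<\frac{4z}{1+z^2}.\tag{3.2}$$
In particular, $\gamma$ is bounded. Also, $\gamma(1-)=\varphi(1)$ and $\gamma'(1-)=-\varphi(1)$, so $F\in C^2(0,\infty)$.

**(i)** Let
$$P_z(u):=F(z)-g(z)(u-z)+\tfrac12zg(z)(u-z)^2=F(z)+\frac{g(z)}{2z}\big((1+z^2-zu)^2-1\big).$$
For $z<1$, (3.1) gives
$$g'+zg=\frac{ga(1-z^2)}{1+\eta},\qquad g+zg'=\frac{2g(1-z^2)}{1+\eta}.$$
Hence
$$\partial_zP_z(u)=\frac{g(z)(1-z^2)}{1+\eta}\,(u-z)(u-\omega(z)).\tag{3.3}$$
Also, $P_z'(\omega)=-g\eta=F'(\omega)$. So $P_z(\omega(z))-F(\omega(z))$ is constant in $z$, and it equals its limit $0$ at $z=1$. This is the asserted equality.

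Next we show that $F(u)\le P_z(u)$ for $u\ge z$.

- If $z\ge1$, this is Taylor's formula, because $F''(t)=tg(t)$ decreases on $[1,\infty)$.
- If $z\le u\le1$, then (3.3) gives $P_z(u)\ge P_u(u)=F(u)$.
- If $z<1<u$, then by (3.3) the minimum of $P_t(u)$ over $t\in(0,1)$ is attained where $\omega(t)=u$. It therefore equals $F(u)$.

The positive part may be inserted because $F(u)\le F(z+1/z)$ for $u\ge z+1/z$.

**(ii)** Let $k(t):=1/(1+t^2)$ and $J(t):=g(t)(1+t^2)^2/(2t)$, so that $F'=Jk'$. The claim is that
$$F(u)-F(z)\le J(z)\big(k(u)-k(z)\big).$$
By (3.2), $J$ increases on $(0,1]$, which proves the claim for $u\le1$. If $1<u\le1/z$, put $t:=1/u\in[z,1)$. By (i),
$$F(u)-F(t)\le J(t)\big(k(u)-k(t)\big)\le J(z)\big(k(u)-k(t)\big).$$
Now add the inequality already proved for $F(t)-F(z)$.

**(iii)** Since $g'+zg\ge0$, the ratio $g/\varphi$ is nondecreasing, and so $g\le c_*\varphi$. Letting $u\to\infty$ in (i) gives $g(z)\le2zF(z)$.

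**(iv)** By (iii), $c_*\ge e^{-0.36}/\overline\Phi(0.6)>2.54$.

For the upper bound, let $\bar\omega(z):=(4-z^2)/(3z)$. Since $\bar\omega(1)=1$ and $\bar\omega'(1)=-\frac53$, we have $\omega<\bar\omega$ just to the left of $1$. At a point where the two functions meet,
$$\omega'=-\frac9{4z^2+2}>-\frac{4+z^2}{3z^2}=\bar\omega'.$$
This is impossible at the largest such point in $(0,1)$. Hence $\omega<\bar\omega$, that is, $\eta>(4z^2-1)/3$. Integrating the identity in (3.2), we get
$$\gamma(z)\ge\varphi(1)\psi(z),\qquad\psi(z):=z^2\big(3/(2z^2+1)\big)^{9/4}.$$

The function $\psi$ is log-concave on $(0,1]$. Its values at $\frac12,\frac58,\frac34,\frac78,1$ are at least $1.189$, $1.262$, $1.222$, $1.122$, $1$. Taking geometric means of adjacent values gives $\int_{1/2}^1\psi>0.587$. The first inequality in (3.2) gives $\int_0^{1/2}\gamma\ge\gamma(\frac12)(e^{1/4}-1)>0.337\varphi(1)$. Thus $1/c_*>\overline\Phi(1)+0.924\varphi(1)>0.382$. □

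We now make some reductions. As in [13, Lemma 3.1], replace $S_0$ by $0$, and replace $X_i$ by the predictable convex combination of $X_i$ and $d$ that has conditional mean zero. This does not decrease the process and does not increase the conditional variances. Then stop the process when it first reaches $[y,\infty)$. It therefore suffices to bound $\mathsf P(S_n\ge y)$ for martingales with $S_0=0$. Unless stated otherwise, we also rescale so that $d=1$.

Put $\zeta(y,v):=y/\sqrt{v+y}$ for $y>0$, and $\zeta(y,v):=0$ for $y\le0$. This function is nondecreasing in $y$ and nonincreasing in $v\ge0$.

**Lemma 3.1.** *If $X\le1$, $\mathsf EX=0$, and $\mathsf EX^2=s\le v$, then $\mathsf EF(\zeta(y-X,v-s))\le F(\zeta(y,v))$.*

*Proof.* We may assume that $y>0$. Within this proof, let
$$w:=v+y,\qquad z:=y/\sqrt w,\qquad\lambda:=y/w\le1,\qquad z^*:=\max(z,1/z),$$
$$u(x):=\zeta(y-x,v-s),\qquad\Pi(x):=2\lambda x+\lambda^2(x^2-x-s).$$
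We must show that $\mathsf ED_z(u(X))\le0$. Note that $\mathsf E\Pi(X)=0$.

For $x<y$, put $\varrho(x):=\sqrt{1-(s+x)/w}$. Then $x/\sqrt w=z-u\varrho$, and substitution gives
$$\Pi(x)=\Psi(u,\varrho):=z^2(1+z^2)-2z(1+z^2)u\varrho+z^2(1+u^2)\varrho^2 .$$
This quadratic in $\varrho$ is minimal at $\varrho_0:=\dfrac{u(1+z^2)}{z(1+u^2)}$, and
$$\Psi(u,\varrho_0)=\frac{(1+z^2)(z^2-u^2)}{1+u^2},\qquad\Psi(u,1)=(1+z^2-zu)^2-1.\tag{3.4}$$

**Step 1.** We show that $D_z(u(x))\le\Pi(x)$ whenever $x\le1$ and $u(x)\le z^*$.

Let $z\le1$. For $x<y$ the claim follows from Proposition 2.7(ii) and (3.4). It extends to $x\ge y$ by continuity, since there $u=0$ and $\Pi$ increases.

Now let $z>1$. Then $y>1\ge x$. Also, $u(x)\le z\le u(0)$ forces $x\ge0$. Therefore
$$(z-u\varrho)^2=x^2/w\le(s+x)/w=1-\varrho^2 .$$
Consider the concave function $b(t):=u\sqrt{1-t^2}+t$ on $[0,1]$. We have $b(0)\le z\le b(\sqrt{1-\varrho^2})$. So the least root $\tau$ of $b(\tau)=z$ satisfies $\varrho\le\varrho_1:=\sqrt{1-\tau^2}$. Using $u\varrho_1=z-\tau$, we find
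$$\Psi(u,\varrho_1)=2z\tau,\qquad\varrho_1\,\partial_\varrho\Psi(u,\varrho_1)=2z\tau(1-z^2)\le0 .$$
Hence $\Pi(x)\ge2z\tau$.

It remains to check that $F(u)\le N(\tau)$, where $N(t):=F(b(t))+t\,g(b(t))$. Since $b'=(1-tb)/(1-t^2)$, wherever $b\ge1$ we have
$$N'=g(b)\big(1-(1+tb)b'\big)=g(b)\,\frac{t^2(b^2-1)}{1-t^2}\ge0 .$$
If $u\ge1$, this gives $N(\tau)\ge N(0)=F(u)$. If $u<1$, then $b$ first reaches $1$ at $t_1:=(1-u^2)/(1+u^2)$. So $N(\tau)\ge F(1)+t_1g(1)\ge F(u)$, by Proposition 2.7(ii) with $z=1$.

**Step 2.** Let $x_1$ be the root of $u(x_1)=z^*$. If $x_1\ge1$, then $u(X)\ge z$ a.s., and the lemma is trivial. So let $x_1<1$. By Proposition 2.7(i), for $x\le x_1$,
$$D_z(u(x))-\Pi(x)\le R(x):=(1+z^2-zu(x))_+^2-1-\Pi(x)\le\Psi(u,1)-\Psi(u,\varrho).$$
For such $x$ we have $\varrho_0\le1$, with equality at $x_1$. Also, $\varrho\ge1$ for $x\le-s$. Thus
$$R(x_1)\le0\qquad\text{and}\qquad R(x)\le0\quad\forall x\le\min(x_1,-s).\tag{3.5}$$
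If $x_1\le-s$, then $D_z(u(x))\le\Pi(x)$ for all $x\le1$, and we are done.

**Step 3.** Let $-s<x_1<1$. The function
$$-u(x)=-(w-s-x)^{1/2}+(v-s)(w-s-x)^{-1/2}$$
has positive derivatives of orders $1,2,3$ on $(-\infty,x_1]$. A product of nonnegative nondecreasing convex functions is convex, so $R'$ is convex there.

By the remainder formula for Hermite interpolation, on $(-\infty,x_1]$ the function $R$ lies below its quadratic interpolant at the nodes $-s,-s,x_1$. Write this interpolant as
$$\alpha(x+s)^2+\mu(x+s)(x_1-x)+\beta(x_1-x)^2 .$$
By (3.5), $\alpha\le0$ and $\beta\le0$. If $\mu\le0$, then $R\le0$ on $[-s,x_1]$ as well, and we finish as in Step 2.

If $\mu>0$, put $\kappa:=(x_1+s)/(1+s)\in(0,1)$ and note that
$$\kappa(x+s)(1-x)-(x+s)(x_1-x)=(1-\kappa)(x+s)^2\ge0 .$$
Together with Step 1, this gives
$$D_z(u(x))\le\Pi(x)+\mu\kappa(x+s)(1-x)\quad\forall x\le1.$$
At $x=X$ the right-hand side has mean zero. □

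**Lemma 3.2.** *As $h/\sqrt v\to0$, one has $\mathcal P(y)\ge F(y_+/\sqrt v)-o(1)$ uniformly in $y\in\mathbb R$.*

*Proof.* Here we rescale so that $v=1$. Then $h\to0$ and $1/n=\sigma^2\le h^2/4$. Since $\mathcal P$ is nonincreasing, $F$ is continuous, and $F(\infty)=0$, it is enough to treat a fixed $y>0$.

Let $G(x,t):=F(x/\sqrt t)$. Let $a(z):=\omega(z)-z$ for $z<1$, and $a(z):=0$ for $z\ge1$. The second divided difference of $G(\cdot,t)$ at the nodes $x,\ x,\ x+a(x/\sqrt t)\sqrt t$ equals $\partial_tG(x,t)$. For $x<\sqrt t$ this is the equality in Proposition 2.7(i). For $x\ge\sqrt t$ it is the identity $F''(z)=zg(z)$.

Fix $\varepsilon\in(0,1)$, and put $Y_k:=y+\varepsilon-S_k$ and $t_k:=1-k/n$. Given the past, let $X_{k+1}$ have mean zero and take the values $-A_k$ and $\sigma^2/A_k$, where
$$A_k:=h+a(Y_k/\sqrt{t_k})\sqrt{t_k}.$$
Stop as soon as $Y_k\le\varepsilon$ or $t_k\le\varepsilon^4$. Since $\sigma^2/A_k\le d\le h$, condition (2.2) holds.

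Before stopping, the conditional mean of $G(Y_{k+1},t_{k+1})-G(Y_k,t_{k+1})$ is $\sigma^2$ times the divided difference of $G(\cdot,t_{k+1})$ at $Y_k-\sigma^2/A_k,\ Y_k,\ Y_k+A_k$. The functions $\partial_tG$ and $\partial_x^2G$ are uniformly continuous on $[\varepsilon/2,\infty)\times[\varepsilon^4/2,1]$. So the conditional drift of $G(Y_k,t_k)$ is uniformly $o(1/n)$. Summing up to the stopping time, we obtain
$$F(y+\varepsilon)\le\mathsf P(S_n\ge y)+F(1/\varepsilon)+o(1).$$
Finally, let $\varepsilon\downarrow0$. □

*Proof of Theorem 2.1.* By Lemma 3.1, applied conditionally, the process
$$W_k:=F\big(\zeta(y-S_k,v-V_k)\big)\tag{3.6}$$
is a supermartingale. Since $W_n\ge\mathbf I\{S_n\ge y\}$, inequality (2.1) follows. Its exactness follows from Lemma 3.2. □

The next comparison is essentially that of Kuchibhotla [11].

**Lemma 3.3.** *For a martingale with $S_0=0$ that satisfies (1.1), one has $\mathsf Ef(S_n)\le\mathsf Ef(T_{n,v})$ for all $f\in\mathcal F_+^{(2)}$.*

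*Proof.* Put $f_{m,w}(x):=\mathsf Ef(x+T_{m,w})$ and $f_{0,w}:=f$. These functions belong to $\mathcal F_+^{(2)}$. By the two parts of Proposition 1.1, $f_{n-k,v-V_k}(S_k)$ is a supermartingale. □

*Proof of Proposition 2.4.* The function $Q$ is log-concave, is at most $1$, and equals $1$ far to the left. So $\vartheta\ge0$, and $\vartheta=0$ only in the trivial case $Q(y)=1$.

Let $\beta:=\vartheta/h>0$, $\alpha:=h/\sqrt{12}$, and $\psi(x):=(x_+^2-\alpha^2)_+$. Note that $\int_{-c}^0(x^2-\alpha^2)\,\mathrm dx\le0$ for $0\le c\le h/2$. Hence, for $b\ge0$,
$$\mathsf E\psi(b+hU)\ge\mathsf E\big((b+hU)^2-\alpha^2\big)=b^2 .$$
Take $t:=y-2/\beta$. By Lemma 3.3 and the log-concavity of $Q$,
$$\mathsf P(S_n\ge y)\le\frac{\beta^2}4\,\mathsf E\psi(T_n+hU-t)\le\frac{\beta^2}2\int_\alpha^\infty xQ(t+x)\,\mathrm dx\le c_2Q(y)\,\beta^2\int_\alpha^\infty xe^{-\beta x}\,\mathrm dx .$$
The last expression is the stated bound. □

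Theorem 2.2 also requires a standard estimate, based on Cramér's change of measure. Below, $C$ and the constants in $O(\cdot)$ are absolute.

For $0\le\rho\le v$, let $T'$ denote either $T_{n,v-\rho}$ or, when $\rho=m\sigma^2$ for an integer $m$, $T_{n-m,v-\rho}$. Put
$$\Lambda(\lambda):=\ln\mathsf Ee^{\lambda T_n},\qquad\Delta(\lambda):=\Lambda(\lambda)-\ln\mathsf Ee^{\lambda T'}-\rho\lambda^2/2 .$$
For $s\le\sigma^2$, complex $|\lambda|\le1/h$, and $\mu:=(1+s)\lambda$,
$$\partial_s\ln\mathsf Ee^{\lambda\xi_s}=\frac{e^\mu-1-\mu}{(1+s)(1+se^\mu)}=\frac{\lambda^2}2\big(1+O(|\lambda|h)\big).$$
Integrating in $s$ and applying Cauchy's estimates, we get, for both choices of $T'$,
$$|\Delta^{(j)}(\lambda)|\le C\rho h\lambda^{3-j}\qquad\big(j=0,1,2;\ \ 0<\lambda\le\tfrac1{2h}\big).\tag{3.7}$$

Let $z=y/\sqrt v\ge1$, and let $\delta$ be small. By (3.7) with $\rho=v$, the equation $\Lambda'(\theta)=y$ has a root with $\theta\sqrt v=z(1+O(\delta))$. In particular, $\theta\le\theta h\le2\delta$. Put
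$$A:=e^{\Lambda(\theta)-\theta y}\mathcal M(\theta\sqrt v),\qquad\mathcal M(x):=e^{x^2/2}\,\overline\Phi(x).$$

**Lemma 3.4.** *Let $z\ge1$, $0\le\rho\le v/2$, $L:=\theta^2\rho$, $r\ge0$, and $t\in\mathbb R$. Suppose that*
$$\varepsilon:=(1+L)\delta+\theta|t|+\theta^2|r^2-\rho|$$
*is below a sufficiently small absolute constant. Then, for $Z$ independent of $T'$,*
$$\mathsf P(T'+rZ\ge y+t)=A\,(1+O(\varepsilon)),\tag{3.8}$$
$$\mathsf P(T'\ge y+x)\le CAe^{-L/2-\theta x}\quad\forall x\in\mathbb R.\tag{3.9}$$

*Proof.* Let $Y:=T'+rZ-y-t$, and let $\tilde{\mathsf E}$ refer to the probability measure with density proportional to $e^{\theta Y}$. By (3.7),
$$\mathsf P(Y\ge0)=e^{\Lambda(\theta)-\theta y+O(\varepsilon)}\,\tilde{\mathsf E}\,e^{-\theta Y}\mathbf I\{Y\ge0\}.$$
Again by (3.7), under the new measure $Y$ has mean $O(\varepsilon/\theta)$ and variance $v_1=v(1+O(\varepsilon))$.

Under that measure $T'$ is a sum of i.i.d. terms of range at most $h$, with total variance at least $v/4$, and $rZ$ is an independent normal r.v. By the Berry–Esseen theorem, the law of $Y$ is within Kolmogorov distance $O(h/\sqrt v+\varepsilon/z)=O(\varepsilon/z)$ of $N(0,v_1)$.

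The function $e^{-\theta x}\mathbf I\{x\ge0\}$ has total variation $2$. So the last expectation equals $\mathcal M(\theta\sqrt{v_1})+O(\varepsilon/z)$. Since $\mathcal M(x)$ decreases and $x\mathcal M(x)$ increases, this is $\mathcal M(\theta\sqrt v)(1+O(\varepsilon))$. Thus (3.8) holds.

For (3.9), take $Y:=T'-y-x$. The exponential factor becomes $e^{\Lambda(\theta)-\theta y-L/2-\theta x+O(1)}$. Whatever the mean of $Y$, the expectation is $O(1/(\theta\sqrt v)+h/\sqrt v)=O(\mathcal M(\theta\sqrt v))$. □

By the definition of $Q$,
$$\mathsf P(T_n\ge y+\tfrac h2)\le Q(y)\le\mathsf P^{\mathsf{LC}}(T_n\ge y-\tfrac h2)\le\mathsf P(T_n\ge y-\tfrac{3h}2).$$
Apply (3.8) with $\rho=r=0$ when $z\ge1$, and the Berry–Esseen theorem when $z\le1$. Together with (3.7), this gives, for small $\delta$,
$$Q(y)=A(1+O(\delta))\quad(z\ge1),\qquad Q(y)=\overline\Phi(z)\,e^{O(\delta(1+z^2))}\quad(z\ge0).\tag{3.10}$$

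*Proof of Theorem 2.2.* **(ii)** By Proposition 2.4, we may assume that $\delta$ is small. Put $\ell:=\ln(1/\delta)$.

Theorem 2.1 and Proposition 2.7(iii) give $\mathsf P(S_n\ge y)\le F(z)e^{\delta z^2}$. In view of (3.10), this settles the case $z\le4\sqrt\ell$.

Let $z>4\sqrt\ell$. We shall use (3.6) for a final portion $\rho$ of the variance, and Lemma 3.3 for the rest. Set
$$L:=4\ell,\qquad\rho:=L/\theta^2\le v/2,\qquad t_0:=8\theta\rho,\qquad r^2:=\rho+t_0\le2\rho .$$
Let $\tilde F$ equal $F$ on $[1,\infty)$ and equal the parabola $P_1$ on $(-\infty,1]$. Let $\chi(x):=e^x$ for $x\le0$, and $\chi(x):=1+x+x^2/2$ for $x>0$. Define
$$f:=f_1+f_2,\qquad f_1(x):=\tilde F(-x/r),\qquad f_2(x):=3e^{-2\theta t_0}\chi\big(2\theta(x+t_0)\big).$$
Both summands belong to $\mathcal F_+^{(2)}$. We claim that
$$F(\zeta(t,\rho))\le f(-t)\quad\forall t\in\mathbb R.\tag{3.11}$$
Indeed, $\tilde F$ decreases, and $\tilde F\ge F$ on $[0,\infty)$ by Proposition 2.7(ii) and (3.4) with $z=1$. For $t\le t_0$ we have $\zeta(t,\rho)\ge t/r$, so $f_1$ suffices. For $t>t_0$ we have $\zeta(t,\rho)^2/2\ge tt_0/(2r^2)\ge2\theta t$, so $f_2$ suffices.

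Let $\tau$ be the largest $k\le n$ with $V_k\le v-\rho$. It is a stopping time, because $(V_k)$ is predictable. On $\{\tau=k\}$ with $k<n$, we have $v-V_{k+1}<\rho$ and $S_{k+1}\le S_k+1$. So on this event, by (3.11),
$$\mathsf P(S_n\ge y\,|\,H_{\le k+1})\le W_{k+1}\le f(S_k+1-y).$$
On $\{\tau=n\}$, use $\mathbf I\{S_n\ge y\}\le f(S_n+1-y)$. Lemma 3.3, applied to the martingale stopped at $\tau$, now yields
$$\mathsf P(S_n\ge y)\le\mathsf Ef(S_\tau+1-y)\le\mathsf Ef(T'+1-y),\qquad T':=T_{n,v-\rho}.$$

Since $|\overline\Phi''|\le\varphi(1)<1/c_*$,
$$f_1(x)\le c_*\,\mathsf P(x+rZ\ge0)+(1+x/r)_+^2 .$$
By (3.8), the first term contributes $c_*A(1+O(\delta\ell))$. Integrating (3.9), we find that the second term contributes $O(Ae^{-L/2+\theta r})$, and $f_2$ contributes $O(Ae^{-L/2-\theta t_0})$. Both are $O(A\delta)$, since $\theta r\le\sqrt{2L}\le L/4$. Now (3.10) proves (ii).

**(iii)** Only the lower bound remains. Consider a sequence of parameters with $\delta\to0$. If $z$ is bounded, use Lemma 3.2 and (3.10). So, passing to a subsequence, we may assume that $z\to\infty$.

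Fix $L_0>0$. Let $m:=\lceil L_0/(\theta\sigma)^2\rceil$ and $\rho:=m\sigma^2$. Then $L=\theta^2\rho\to L_0$, $\rho/v\to0$, and $h/\sqrt\rho\to0$.

Take the first $n-m$ differences to be independent copies of $\xi_{\sigma^2}$, with sum $T'$. Given $T'$, choose the last $m$ differences by Lemma 3.2. With $G(x):=F((-x)_+/\sqrt\rho)$ and some $\varepsilon'\to0$, we get
$$\mathcal P(y)\ge\mathsf EG(T'-y)-\mathsf E\min\big(G(T'-y),\varepsilon'\big).$$
Put $\Gamma(x):=c_*\mathsf P(x+\sqrt\rho\,Z\ge0)$. Then
$$\Gamma(x)-c_*\mathbf I\{x\ge-\sqrt\rho\}\le G(x)\le\Gamma(x)\le c_*e^{2\theta x+2L}.$$
Therefore, by Lemma 3.4,
$$\mathcal P(y)/A\ge c_*-o(1)-Ce^{-L/2+\sqrt L}-C\sqrt{\varepsilon'}\,e^{L/2}.$$
Pass to the limit, use (3.10), and then let $L_0\to\infty$.

**(i)** First we show that $Q(0)\ge1/e$. If $Q(0)<1$, let $-\beta_0<0$ be the right derivative of $\ln Q$ at $0$. Then
$$1\le\mathsf E\big(1+\beta_0(T_n+hU)\big)_+\le\beta_0\int_{-1/\beta_0}^\infty Q(0)e^{-\beta_0x}\,\mathrm dx=eQ(0).$$
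So the factor $e$ suffices for $y\le0$. The case $y>nd$ is trivial.

Let $0<y\le nd$. Take $\vartheta$ as in Proposition 2.4, and put $\beta:=\vartheta/h$. By log-concavity, $Q(y)\ge e^{-1-\beta y}$. If $\beta y\le0.1$, the factor $e^{1.1}<c_2$ suffices.

Suppose that $\beta y>0.1$, so that $Q(y)\ge e^{-11\beta y}$. Put $b:=v+h^2$ and $\lambda:=\min(y/(2b),1/h)$. The function $x\mapsto e^{-\lambda x+\lambda^2b}$ is a log-concave majorant of the tail of $T_n+hU$. Hence $Q(y)\le e^{-\lambda y/2}$, and so $\lambda\le22\beta$.

If $\vartheta\le\frac1{30}$, this forces $y\le44\beta b$. Combining it with $\beta y>0.1$, we get $h^2\le440\vartheta^2(v+h^2)$. Thus $h^2\le880\vartheta^2v\le v$ and $hy/v\le88\vartheta$, whence $\delta\le120\vartheta$.

By (ii), there is therefore an absolute $\vartheta_0>0$ such that the factor $3$ suffices when $\vartheta\le\vartheta_0$. For $\vartheta>\vartheta_0$, Proposition 2.4 gives the factor $c_2(1+\vartheta_0/\sqrt{12})e^{-\vartheta_0/\sqrt{12}}<c_2$. Take $c_0$ to be the largest of these factors. □

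The last proof uses induction for large deviations and a separate bound for small ones. This scheme is familiar from [1, 3, 5].

*Proof of Theorem 2.3.* Optimality follows from Lemma 3.2 and the central limit theorem, with $d=\sigma=1$ and $y=\sqrt n$.

For the inequality, let $q:=1/h$ and $p:=1-q$. Let $B_n$ be binomial with parameters $n$ and $p$, so that $T_n=h(B_n-np)$ in law. Put $G_n(x):=\mathsf P(B_n+U_1+U_2\ge x)$, where $U_1,U_2$ are uniform on $[0,1]$ and the three summands are independent. It suffices to prove that
$$\mathsf P\big(S_n\ge h(x-np)\big)\le c_*G_n(x-5)\quad\forall x\in\mathbb R.\tag{3.12}$$
We use induction on $n$, with $\sigma$ fixed. The case $n=0$ is trivial. For $n\ge1$, put
$$j:=\lceil x\rceil-5,\qquad a:=j-np,\qquad s:=\sqrt{npq}.$$

**Case 1: $a\ge s+2$.** Let $p_k:=\mathsf P(B_{n-1}=k)$. Then $G_{n-1}''=p_{k-1}-p_k$ on $(k,k+1)$. With $b:=k-(n+1)p$,
$$p_{k-2}-2p_{k-1}+p_k=\frac{\mathsf P(B_{n+1}=k)}{n(n+1)p^2q^2}\,\big(b(b-q+p)-s^2-pq\big).$$
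For $k\ge j-1$ we have $b\ge s+q$, so this expression is nonnegative. Thus $G_{n-1}''$ is nonincreasing on $(j-2,\infty)$. Consequently, $\psi(t):=G_{n-1}(x-5-p-t/h)$ agrees on $(-\infty,1]$ with a function in $\mathcal F_+^{(2)}$.

Apply the induction hypothesis conditionally on $H_{\le1}$, and then Proposition 1.1(i). The left-hand side of (3.12) is at most
$$c_*\mathsf E\psi(X_1)\le c_*\mathsf E\psi(\xi_{\sigma^2})=c_*G_n(x-5).$$

**Case 2: $a<s+2$.** Let $q_k:=\mathsf P(B_n\ge k)$. Since $G_n(x-5)\ge q_j$ and $x>j+4$, it suffices to show that
$$\mathsf P\big(S_n\ge h(a+4)\big)\le c_*q_j .\tag{3.13}$$
If $a\le0$, this holds because $q_j\ge\frac12$. By (1.2), it also holds if $q_{j+4}\le0.687q_j$. So assume that $a>0$ and $q_{j+4}>0.687q_j$. In particular, $np<j<n$.

Let $\pi_*$ be the largest atom of $B_n$; it is located at $i:=\lfloor(n+1)p\rfloor\le j$. Since the sequence $(q_k)$ is log-concave,
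$$0.687<(q_{i+1}/q_i)^4\le(1-\pi_*)^4,$$
and so $\pi_*<0.09$. The density of $B_n+U_1$ is bounded by $\pi_*$, so its variance $s^2+\frac1{12}$ is at least $1/(12\pi_*^2)$. Hence $s>3$, and $a<5s/3<5s^2/9$.

The inequality of Zubkov and Serov [14] states that, for $np<j<n$,
$$q_j\ge\overline\Phi\big(\sqrt{2nI(j/n)}\big),\qquad I(t):=t\ln\frac tp+(1-t)\ln\frac{1-t}q .$$
Since $I''(t)=1/(t(1-t))$, we have $2nI(j/n)\le a^2/(s^2-pa)$. Moreover,
$$\frac{s^2+q(a+4)}{s^2-pa}=1+\frac{a+4q}{s^2-pa}\le1+\frac1a\cdot\frac{25+20q}{4+5q}\le\Big(1+\frac4a\Big)^2 .$$
Therefore $q_j\ge\overline\Phi\big((a+4)/\sqrt{s^2+q(a+4)}\big)$. The argument of $\overline\Phi$ here equals $\zeta(h(a+4),v)$, so (3.13) follows from Theorem 2.1. □
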